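# A short proof that Dyson Brownian motion converges to the viscosity solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertucci, Debbah, Lasry and Lions showed that the counting function of Dyson Brownian motion converges almost surely to the unique viscosity solution of a nonlocal transport equation. We give a short, self-contained proof of convergence, existence and uniqueness for every initial probability measure. After convolution with a Cauchy kernel of fixed width, the counting function converges to a smooth solution of the *same* equation. Translates of these smooth solutions enclose both the particles and every viscosity solution, and the enclosure closes up as the width tends to zero.

## 1. The theorem

Consider the system

$$
d\lambda^j_t=\frac1N\sum_{k\ne j}\frac{dt}{\lambda^j_t-\lambda^k_t}+\sigma_N\,dB^j_t,\qquad 1\le j\le N, \tag{1}
$$

where the $B^j$ are independent Brownian motions and the constants $\sigma_N$ tend to $0$. The choice in [1] is $\sigma_N=2/\sqrt N$. A solution is a continuous adapted process satisfying (1), with coordinates distinct at almost every time and with locally integrable drift. Thus collisions are allowed, as in [6]. The counting function is

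$$
F_N(t,x)=\frac1N\#\{j:\lambda^j_t\le x\},\qquad (t,x)\in Q:=[0,\infty)\times\mathbb R .
$$

The operator called $\tilde H$ in [1] is

$$
\Lambda f(x)=\mathrm{p.v.}\!\int_{\mathbb R}\frac{f(x)-f(y)}{(x-y)^2}\,dy=\int_0^\infty\frac{2f(x)-f(x+y)-f(x-y)}{y^2}\,dy. \tag{2}
$$

It always acts on the space variable. The last integrand is bounded in absolute value by

$$
\min\big(\|f''\|_\infty,\ 4\|f\|_\infty\,y^{-2}\big), \tag{3}
$$

so $\|\Lambda f\|_\infty\le\|f''\|_\infty+4\|f\|_\infty$. The limit equation is

$$
E[u]:=\partial_tu+(\partial_xu)_+\,\Lambda u=0. \tag{4}
$$

For functions nondecreasing in $x$, this is how [1] interprets $\partial_tu+\partial_xu\,\Lambda u=0$.

We use Definition 1 of [1], for bounded functions as in its uniqueness statements. A *test function* is a bounded function $\phi$ on $Q$ with bounded Lipschitz gradient. By (3), $E[\phi]$ is continuous.

- A *subsolution* is a bounded upper semicontinuous (usc) function $u$ on $Q$ such that $E[\phi](P)\le0$ whenever $\phi$ is a test function and $u-\phi$ has a strict global maximum at $P=(t,x)$ with $t>0$.
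- A *supersolution* is a bounded lower semicontinuous (lsc) function such that $E[\phi](P)\ge0$ at every such strict global minimum.
- A *viscosity solution* is a subsolution $u$ whose lsc envelope $u_*$ is a supersolution.

If $F_0$ is a distribution function, the *initial datum* $F_0$ has its usual meaning, as in [3]:

$$
F_0(x-)\le u_*(0,x)\le u(0,x)\le F_0(x)\qquad(x\in\mathbb R). \tag{5}
$$

For $u$ nondecreasing in $x$, this says exactly that $u(0,\cdot)=u_*(0,\cdot)=F_0$ almost everywhere. The condition on $u_*$ is left implicit in [1] but is necessary: otherwise $F_0(x)\mathbf 1_{\{t=0\}}$ would also count as a solution.

**Theorem.** *Let $\mu_0$ be any probability measure on $\mathbb R$, and let $F_0(x)=\mu_0((-\infty,x])$.*

*(a) Equation (4) has exactly one viscosity solution $F$ with initial datum $F_0$. Each $F(t,\cdot)$ is the distribution function of a probability measure $\mu_t$, and $F(0,\cdot)=F_0$.*

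*(b) Suppose that $\frac1N\sum_j\delta_{\lambda_0^j}\to\mu_0$ weakly, almost surely. Then, almost surely, for every convergent sequence $(t_N,x_N)\to(t,x)$ in $Q$,*

$$
F(t,x-)\le\liminf_{N\to\infty} F_N(t_N,x_N)\le\limsup_{N\to\infty} F_N(t_N,x_N)\le F(t,x).
$$

*In particular, almost surely, $F_N\to F$ almost everywhere, and $\frac1N\sum_j\delta_{\lambda^j_t}\to\mu_t$ weakly for all $t\ge0$.*

This contains the main theorem of [1], Theorem 3, together with its existence and uniqueness statement, Theorem 4. The measure $\mu_0$ may have atoms, and no moment condition is imposed.

## 2. Previous work and what is new

Convergence of the empirical measure to a weak solution of the mean-field equation goes back to Chan [7], Rogers and Shi [13], and Cépa and Lépingle [6]. Guillin, Le Bris and Monmarché [10] gave a quantitative proof by coupling. These works do not address the viscosity characterization.

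Viscosity theory for equations of this type was developed in the study of dislocations [4, 9]. For deterministic particles and uniformly continuous limiting data, convergence to the viscosity solution was proved by Forcadel, Imbert and Monneau [9], and with annihilation by van Meurs, Peletier and Požár [12].

The theorem for Dyson Brownian motion is due to Bertucci, Debbah, Lasry and Lions [1]. The simplest earlier proof I know is theirs, as corrected in [2, §3] using half-relaxed limits. Bertucci and Pesce [3] follow the same strategy on the circle. The proof in [1, 2] uses:

1. a comparison principle between semicontinuous sub- and supersolutions, proved by doubling variables;
2. a comparison principle for the particle system;
3. an auxiliary particle system, built from the quantiles of each test function and run on shrinking time intervals;
4. estimates of singular Riemann sums, with a separate argument when $\partial_x\phi=0$;
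5. the arguments of [7, 13] for the initial condition.

**What is new is the proof, which needs none of these five ingredients.** One application of Itô's formula produces a family of smooth solutions of (4). Being smooth, they can serve directly as test functions. This one family yields convergence, existence and uniqueness together. Beyond elementary analysis, we use only Itô's formula and the Burkholder–Davis–Gundy inequality. No theorem on viscosity solutions, random matrices or free probability is invoked.

Several of the ideas are classical. Identity (8) below is the imaginary part of the resolvent identity behind the complex Burgers equation [13, 14]. Cauchy smoothing commutes with the limiting flow because free and classical convolution with a Cauchy law agree, a fact used for large deviations in [5, 11]. The penalization in Section 3 and the stability argument in Section 5 are standard viscosity techniques [8]. To my knowledge, the smoothed flow has not previously been used as a family of barriers for (4).

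## 3. Comparison with a smooth solution

A *smooth solution* is a function $V\in C^\infty(Q)$, bounded together with each of its derivatives, such that $E[V]=0$. Translating in $x$ and adding constants both preserve smooth solutions.

A smooth solution is a subsolution. Indeed, at a global maximum of $V-\phi$ with $t>0$, the gradients agree and $\Lambda\phi\le\Lambda V$ by (2), so $E[\phi]\le E[V]=0$. In the same way it is a supersolution.

**Lemma 1.** *Let $V$ be a smooth solution. A subsolution that is at most $V$ at $t=0$ is at most $V$ on $Q$. A supersolution that is at least $V$ at $t=0$ is at least $V$ on $Q$. In particular, a smooth solution is determined by its initial values.*

*Proof.* Let $u$ be such a subsolution, and suppose that $m=\sup(u-V)>0$. Put

$$
\psi(t)=(m+1)(1-e^{-\delta t}),\qquad w=u-V-\psi,
$$

where $\delta>0$ is fixed so small that $s=\sup w>0$.

Let $\chi(P)=|P|^2/(1+|P|^2)$. Given $0<\eta<s$, choose $P_1$ with $w(P_1)>s-\eta/2$. Outside the unit disc about $P_1$, the usc function $w-\eta\chi(\cdot-P_1)$ is at most $s-\eta/2$, which is less than its value at $P_1$. It therefore attains its maximum at some $P_2=(t_2,x_2)$, and $w(P_2)\ge w(P_1)>0$. This forces $t_2>0$ and $\psi(t_2)<m$, so

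$$
\psi'(t_2)=\delta\big(m+1-\psi(t_2)\big)>\delta .
$$

Now take

$$
\phi=V+\psi+\eta\chi(\cdot-P_1)+\eta\chi(\cdot-P_2).
$$

Then $u-\phi$ has a strict global maximum at $P_2$. Since $E[V+\psi]=\psi'$, and $\nabla\chi$ and $\Lambda\chi$ are bounded,

$$
0\ge E[\phi](P_2)\ge\delta-O(\eta),
$$

with a constant independent of $P_1$ and $P_2$. This is false for small $\eta$.

For a supersolution $u$, replace $u-V$ by $V-u$, and subtract the three penalty terms from $V$ instead of adding them. This gives $0\le E[\phi](P_2)\le-\delta+O(\eta)$, again a contradiction. ∎

## 4. The smoothed counting function

Fix $\varepsilon>0$ and let

$$
\theta(x)=\frac12+\frac1\pi\arctan\frac x\varepsilon,\qquad
p(x)=\frac{\varepsilon}{\pi(x^2+\varepsilon^2)},\qquad
q(x)=\frac{x}{x^2+\varepsilon^2}.
$$

Then

$$
\theta'=p,\qquad \Lambda\theta=q,\qquad \frac1{x+i\varepsilon}=q(x)-i\pi p(x). \tag{6}
$$

To check the middle identity, write $\theta(x)=\frac12+\frac1\pi\int_0^\infty e^{-\varepsilon\xi}\sin(\xi x)\,\frac{d\xi}\xi$. By (2), $\Lambda$ multiplies $\sin(\xi x)$ by $\int_0^\infty2(1-\cos\xi y)y^{-2}dy=\pi\xi$. Fubini's theorem gives $\Lambda\theta(x)=\int_0^\infty e^{-\varepsilon\xi}\sin(\xi x)\,d\xi=q(x)$.

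Define

$$
U_N(t,x)=\frac1N\sum_j\theta(x-\lambda_t^j).
$$

**Lemma 2.** *Under the hypothesis of part (b), almost surely $U_N$ converges locally uniformly on $Q$ to a smooth solution $U$ with $U(0,\cdot)=\theta*\mu_0$. This solution is nondecreasing in $x$ and depends only on $\mu_0$ and $\varepsilon$.*

*Proof.* Constants $C$ may depend on $\varepsilon$ but not on $N$. Write $p_j,p_j',q_j$ for the values of $p,p',q$ at $x-\lambda_t^j$. By (6),

$$
\partial_xU_N=\frac1N\sum_jp_j,\qquad \Lambda U_N=\frac1N\sum_jq_j .
$$

Thus $U_N$, $\Lambda U_N$ and each of their $x$-derivatives are bounded by deterministic constants independent of $N$. Define $R_N$ by

$$
U_N(t,x)=U_N(0,x)-\int_0^t(\partial_xU_N\,\Lambda U_N)(s,x)\,ds+R_N(t,x). \tag{7}
$$

*The remainder tends to zero.* With $z=x+i\varepsilon$, take imaginary parts in

$$
\frac1{z-\lambda^j}-\frac1{z-\lambda^k}=\frac{\lambda^j-\lambda^k}{(z-\lambda^j)(z-\lambda^k)}.
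$$

By (6), this gives the key identity

$$
\frac{p_j-p_k}{\lambda^j-\lambda^k}=p_jq_k+p_kq_j. \tag{8}
$$

Summing over $j<k$, we obtain

$$
\frac1{N^2}\sum_j\sum_{k\ne j}\frac{p_j}{\lambda^j-\lambda^k}
=\partial_xU_N\,\Lambda U_N-\frac1{N^2}\sum_jp_jq_j .
$$

For each fixed $x$, Itô's formula therefore yields

$$
R_N(t,x)=\int_0^t\frac1N\sum_j\Big(\frac{p_jq_j}N+\frac{\sigma_N^2}2p_j'\Big)ds-M_N(t),
\qquad M_N(t)=\frac{\sigma_N}N\sum_j\int_0^tp_j\,dB^j_s .
$$

The first integral is at most $Ct(N^{-1}+\sigma_N^2)$ in absolute value. The martingale $M_N$ has quadratic variation at most $Ct/N$. By the Burkholder–Davis–Gundy inequality,

$$
\mathbb E\sup_{t\le T}|M_N(t)|^4\le CT^2N^{-2},
$$

which is summable in $N$. So, almost surely, $\sup_{t\le T}|R_N(t,x)|\to0$ for every rational $x$ and every integer $T$. By (7), $R_N(t,\cdot)$ is Lipschitz with constant $C(1+t)$. Hence, almost surely, $R_N\to0$ locally uniformly on $Q$. Fix an outcome for which this holds and the initial measures converge.

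*Passage to the limit.* By (7), the functions $U_N-R_N$ are uniformly bounded and uniformly Lipschitz on each strip $[0,T]\times\mathbb R$. By Arzelà–Ascoli, every subsequence of $(U_N)$ has a further subsequence converging locally uniformly. Its limit $U$ is nondecreasing in $x$.

Since the $x$-derivatives of each order are uniformly bounded, they also converge locally uniformly, by interpolation. By (3) and dominated convergence, $\Lambda U_N\to\Lambda U$ pointwise and boundedly. Since $\theta$ is bounded and continuous, $U_N(0,\cdot)\to\theta*\mu_0$. Thus (7) becomes

$$
U(t,x)=(\theta*\mu_0)(x)-\int_0^t(\partial_xU\,\Lambda U)(s,x)\,ds. \tag{9}
$$

To see that $U$ is smooth, let $X_m$ consist of the functions $f$ for which $\partial_t^a\partial_x^bf$ is bounded and continuous on $Q$ for all $0\le a\le m$ and $b\ge0$. This class is stable under products and $\partial_x$, and by (3) under $\Lambda$. We have $U\in X_0$, and (9) shows that $U\in X_m$ implies $U\in X_{m+1}$.

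So $U$ is a smooth solution with initial values $\theta*\mu_0$. By Lemma 1 there is only one, and the whole sequence converges to it. ∎

## 5. Proof of the theorem

For part (a), we first note that every $\mu_0$ admits particle systems as in (b). Take $\sigma_N=0$ and distinct initial points whose empirical measures converge to $\mu_0$. Then (1) is the gradient ascent of $\frac1N\sum_{j<k}\log|\lambda^j-\lambda^k|$, so this quantity is nondecreasing, while $\frac d{dt}\sum_j(\lambda^j)^2=N-1$. The particles can therefore neither escape nor collide in finite time, and the solution is global.

Now fix any sequence of systems as in (b).

### Step 1. Barriers and convergence

Let $h$ range over $\{1,\frac12,\frac13,\dots\}$. Write $\theta^h,U_N^h,U^h$ for the objects of Section 4 with $\varepsilon=h^2$. Since $\theta^h(-h)=1-\theta^h(h)=\frac1\pi\arctan h\le h$,

$$
\theta^h(x-h)-h\le\mathbf 1_{\{x\ge0\}}\le\theta^h(x+h)+h. \tag{10}
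$$

Averaging over the particles gives

$$
U_N^h(t,x-h)-h\le F_N(t,x)\le U^h_N(t,x+h)+h .
$$

Define the smooth solutions

$$
V_h^\pm(t,x)=U^h(t,x\pm h)\pm h .
$$

Almost surely, Lemma 2 applies to all $h$ at once. On that event, for all $h,h'$ and all $(t_N,x_N)\to(t,x)$,

$$
V_h^-(t,x)\le\liminf_NF_N(t_N,x_N)\le\limsup_NF_N(t_N,x_N)\le V_{h'}^+(t,x). \tag{11}
$$

Set

$$
F=\inf_hV_h^+ .
$$

This function depends only on $\mu_0$. It takes values in $[0,1]$ and is usc and nondecreasing in $x$, hence right-continuous in $x$. By (11) and the continuity of $V_h^-$,

$$
V_h^-\le F_*\le F\le V_h^+. \tag{12}
$$

The two barriers are translates of each other: $V_h^-(t,x+2h)=V_h^+(t,x)-2h$. So (12) also gives

$$
V_h^-(t,x+2h)\ge F(t,x)-2h,\qquad V_h^+(t,x-2h)\le F_*(t,x)+2h. \tag{13}
$$

In particular,

$$
\sup_hV_h^-(t,x)\ge\sup_h\big(F(t,x-2h)-2h\big)=F(t,x-). \tag{14}
$$

Together, (11) and (14) prove the convergence in (b). It remains to show that $F$ has the properties in (a).

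### Step 2. Initial datum and uniqueness

For fixed $t$, *the only usc function $g$ satisfying $V_h^-(t,\cdot)\le g\le V_h^+(t,\cdot)$ for all $h$ is $F(t,\cdot)$.* Indeed, $g\le F(t,\cdot)$ by the definition of $F$, and (13) gives

$$
g(x)\ge\limsup_{h\to0}g(x+2h)\ge\limsup_{h\to0}V_h^-(t,x+2h)\ge F(t,x).
$$

Convolving (10) with $\mu_0$, and using the continuity of $V_h^-$, we get

$$
V_h^-(0,x)\le F_0(x-)\le F_0(x)\le V_h^+(0,x). \tag{15}
$$

Taking $g=F_0$ shows that $F(0,\cdot)=F_0$. By (12) and (14), $F_*(0,x)\ge F_0(x-)$. So $F$ satisfies (5).

Let $u$ be any viscosity solution with initial datum $F_0$. By (5), (15) and Lemma 1,

$$
V_h^-\le u_*\le u\le V_h^+\quad\text{on }Q,\text{ for all }h.
$$

Taking $g=u(t,\cdot)$ shows that $u=F$ everywhere.

### Step 3. $F$ is a viscosity solution

Suppose that $F-\phi$ has a strict global maximum at $P_0=(t_0,x_0)$, with $t_0>0$. Adding a constant to $\phi$, assume that the maximum is $0$. Then

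$$
w_h:=\phi-V_h^-\ge\phi-F\ge0\quad\text{on }Q .
$$

Let $r=t_0/3$. Let $P_h$ minimize $w_h$ on the closed disc of radius $2r$ about $P_0$, and put $m_h=w_h(P_h)$. For $h\le r$, (13) gives

$$
0\le(\phi-F)(P_h)\le m_h\le w_h(t_0,x_0+2h)\le\phi(t_0,x_0+2h)-\phi(P_0)+2h .
$$

Thus $m_h\to0$. Since $\phi-F$ is lsc and vanishes only at $P_0$, we also have $P_h\to P_0$.

Once $|P_h-P_0|<r$, we have $\nabla w_h(P_h)=0$. In the last integral of (2) for $\Lambda w_h(P_h)$, the numerator is at most $0$ for $y\le r$, by minimality. It is at most $2m_h$ for $y>r$, because $w_h\ge0$. Hence $\Lambda w_h(P_h)\le2m_h/r$. Since $E[V_h^-]=0$,

$$
E[\phi](P_h)=(\partial_x\phi(P_h))_+\,\Lambda w_h(P_h)\le\frac{2m_h}r\|\partial_x\phi\|_\infty .
$$

Letting $h\to0$ gives $E[\phi](P_0)\le0$. So $F$ is a subsolution.

If instead $F_*-\phi$ has a strict global minimum equal to $0$ at $P_0$, take

$$
w_h:=V_h^+-\phi\ge F_*-\phi\ge0 .
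$$

The second inequality in (13) gives $w_h(t_0,x_0-2h)\to0$. Exactly as before, $m_h\to0$, $P_h\to P_0$, and

$$
-E[\phi](P_h)=(\partial_x\phi(P_h))_+\,\Lambda w_h(P_h)\le\frac{2m_h}r\|\partial_x\phi\|_\infty .
$$

Hence $E[\phi](P_0)\ge0$, and $F_*$ is a supersolution.

### Step 4. No mass is lost

With $c=\|\Lambda U^h\|_\infty$, the equation gives $|\partial_tU^h|\le c\,\partial_xU^h$. Integrating along lines of slope $\pm c$, we get

$$
U^h(0,x-ct)\le U^h(t,x)\le U^h(0,x+ct).
$$

So $U^h(t,\cdot)$ tends to $0$ at $-\infty$ and to $1$ at $+\infty$. By (12), letting $h\to0$, the same holds for $F(t,\cdot)$. It is therefore the distribution function of a probability measure. This completes the proof. ∎

## 6. Remarks

**Spectral dominance follows.** By Lemma 1 and (15), every subsolution $u$ with $u(0,\cdot)\le F_0$ satisfies $u\le\inf_hV_h^+=F$. In particular, ordered initial distribution functions give ordered solutions.

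**Random initial limits.** After the martingale estimate the argument is pathwise, and that estimate does not involve $\mu_0$. Part (b) therefore also holds when $\mu_0$ is random, with $F$ the solution for the realized datum.

**Scope.** Identity (8) uses the Dyson interaction $1/(x-y)$, which is the setting of the convergence theorem in [1]. We do not reprove the separate results of [1] on nonmonotone data, external drifts, the Wishart equation or general kernels.
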